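\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\OO}{\operatorname{P\Omega}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\J}{\mathcal{J}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{conj}[teor]{Conjecture}
\newtheorem{rem}[teor]{Remark}

\title[A short proof of HS for simple groups]{A short proof of the Herzog-Sch\"onheim conjecture for simple and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to the Herzog-Sch\"onheim conjecture, some index is repeated whenever a group is partitioned into finitely many cosets of proper subgroups. Garonzi and Margolis established this for simple and symmetric groups, using the literature on maximal subgroups and machine computations. We give a short proof based on divisibility of indices, which can be checked by hand.
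\end{abstract}

\maketitle

\section{Introduction}

If the integers are split into finitely many arithmetic progressions, at least two in number, then two of the progressions have the same difference. This answer to a question of Erd\H{o}s is due to Davenport, Mirsky, Newman and Rado. In 1974 it was proposed that the same holds for cosets in any group.

\begin{conj}[Herzog-Sch\"onheim \cite{HS}]
If a group $G$ is the disjoint union of cosets $H_1x_1,\ldots,H_rx_r$ with $r\geq 2$, then two of the subgroups $H_i$ have the same index in $G$.
\end{conj}

The conjecture holds for finite groups with a Sylow tower \cite{BFF}, under conditions on the primes dividing $|G|$ \cite{GS}, and for $|G|<1440$ \cite{MS}. A recent preprint of Menon \cite{Menon} treats all solvable groups. Our purpose is to give a simpler proof of the following theorems of Garonzi and Margolis \cite{GM}.

\begin{teor}\label{th:Symmetric}
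Every symmetric group satisfies the Herzog-Sch\"onheim conjecture.
\end{teor}

\begin{teor}\label{th:Simple}
Every simple group satisfies the Herzog-Sch\"onheim conjecture.
\end{teor}

We keep their starting point. For a finite group $G$, let $\J(G)$ be the sum of $1/d$ over the distinct integers $d$ that are indices of subgroups of $G$, including $d=1$. The inequality $\J(G)<2$ implies the conjecture for $G$, and we prove it for all finite simple groups. The same estimates give the third theorem of \cite{GM}.

\begin{teor}\label{th:Asymptotic}
For finite simple groups $S$, we have $\J(S)\to 1$ as $|S|\to\infty$.
\end{teor}

In \cite{GM}, $\J(G)$ is bounded by a sum over the maximal subgroups of $G$. These have to be counted, which involves the Aschbacher classes, theorems of Liebeck and H\"as\"a, the tables for classical groups of dimension at most $12$, and the subgroup structure of the exceptional groups up to $\mathrm{E}_8(q)$. The proof is completed with GAP and Mathematica. The extension to almost simple groups by Owens and Hart \cite{OH} builds on these bounds and on further computations.

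We estimate the possible indices directly, in two ways. First, the indices that are multiples of a given number $c$ contribute at most an Euler product divided by $c$. This suits the alternating, symmetric and linear groups, where divisors $c$ come from Jordan's theorem on $p$-cycles and from a short argument with transvections. The Euler product appears in \cite{GS}, and forced divisors of indices are used for solvable groups in \cite{Menon}. Second, in almost all other simple groups the least index of a proper subgroup is so large that we can afford to sum over \emph{all} divisors of $|G|$ from that point on. For this we use Rankin's trick \cite{Rankin}. Sixteen small groups are settled by adding up divisors.

Like \cite{GM}, we use the Classification of Finite Simple Groups and the known orders and minimal permutation degrees of these groups. The only other facts we quote about their subgroups are the classical theorems of Jordan and Dickson, the orders of the transitive groups of degree $7$, and the second smallest index of a maximal subgroup of $\mathrm{M}_{24}$.

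Section 2 contains the arithmetic and the sporadic groups. Symmetric and alternating groups are the subject of Section 3, and groups of Lie type that of Section 4. The three theorems are deduced in Section 5.

\section{Preliminaries and sporadic groups}

As in \cite{GM}, a group satisfying the conjecture is called \emph{HS}. For a finite group $G\neq 1$, let $m(G)$ be the least index of a proper subgroup, let $k(G)$ be the number of primes $p\geq 7$ dividing $|G|$, and put
\[
\rad|G|=\prod_{p\mid |G|}p,\qquad \rho(G)=\prod_{p\mid |G|}\frac{p}{p-1}.
\]
For simple groups we take $|G|$ from \cite{ATLAS}. We take $m(G)$ from \cite[Table 4]{GMPS} for groups of Lie type, and from \cite{ATLAS} and \cite[Chapter 5]{Wilson} for sporadic groups. All the lower bounds for $m(G)$ that we need are stated in Tables \ref{TableSmall}--\ref{TableLie}.

\begin{lemma}\label{basics}
Let $G\neq 1$ be a finite group.
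\begin{enumerate}
\item The indices in a coset partition of $G$ have reciprocal sum $1$. Hence $\J(G)<2$ implies that $G$ is HS.
\item The indices of the subgroups contained in a given $M\leq G$ contribute $\J(M)/[G:M]$ to $\J(G)$.
\item The indices divisible by a given integer $c\geq 1$ contribute less than $\rho(G)/c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) count elements, and for (2) use $[G:H]=[G:M][M:H]$. For (3), note that $\rho(G)$ is the sum of $1/d$ over all positive integers $d$ whose prime factors divide $|G|$.
\end{proof}

Our main estimate involves the increasing function
\[
B(k)=16\cdot 5^{\sqrt{3k+4}-2}.
\]

\begin{lemma}\label{tail}
Let $G\neq 1$ be a finite group and $k=k(G)$.
\begin{enumerate}
\item For real $x>0$, the divisors $d\geq x$ of $|G|$ have reciprocal sum at most $\sqrt{B(k)/x}$. In particular, $\J(G)<2$ if $m(G)>B(k)$.
\item $\rho(G)^3<11(3k+5)$.
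\item If $6$ or $10$ divides $|G|$, then $17^k\leq\rad|G|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_1<\cdots<p_k$ be the prime divisors of $|G|$ that are at least $7$. They are coprime to $6$, so $p_j\geq 3j+4$.

(1) For a finite set of primes $\pi$, let $T_\pi(x)$ be the sum of $1/d$ over the integers $d\geq x$ with all prime factors in $\pi$. We first show that $T=T_{\{2,3,5\}}$ satisfies $T(x)\leq 4/\sqrt{x}$. Its values at $1,2,3,4,5,6,8,9,10,12$ are, rounded up,
\[
3.75,\ \ 2.75,\ \ 2.25,\ \ 1.92,\ \ 1.67,\ \ 1.47,\ \ 1.30,\ \ 1.18,\ \ 1.07,\ \ 0.97,
\]
and this gives the claim for $x\leq 17$. Let $x>17$, say $3^{j-1}<x\leq 3^j$. The numbers $2^a3^b\geq x$ have reciprocal sum at most $2/x$ for each fixed $b<j$, and those with $b\geq j$ contribute $3^{1-j}\leq 3/x$ in total. So $T_{\{2,3\}}(x)\leq(2j+3)/x\leq 2.2/\sqrt{x}$. Assuming inductively that the claim holds for $x/5$, we get
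\[
T(x)=T_{\{2,3\}}(x)+\tfrac15\, T(x/5)\leq\frac{2.2+4/\sqrt5}{\sqrt{x}}<\frac{4}{\sqrt{x}}.
\]

If $p\notin\pi$, then $T_{\pi\cup\{p\}}(x)=\sum_{i\geq0}p^{-i}T_\pi(x/p^i)$. Thus adjoining $p$ multiplies a bound of the form $C/\sqrt{x}$ by $(1-p^{-1/2})^{-1}$, and the sum in (1) is at most
\[
\frac{4}{\sqrt{x}}\prod_{j=1}^k\left(1-(3j+4)^{-1/2}\right)^{-1}.
\]
For $y\geq7$ and $t=y^{-1/2}<2/5$, the logarithmic and binomial series give
\[
-\ln(1-t)\leq t+\frac{t^2}{2}+\frac{t^3}{3(1-t)}\leq\frac45\left(\frac{3t}{2}+\frac{9t^3}{8}\right)\leq\frac45\left(\sqrt{y}-\sqrt{y-3}\right).
\]
These bounds telescope over $y=7,10,\ldots,3k+4$, and (1) follows from $e^{8/5}<5$.

(2) We have $\rho(G)\leq\frac{15}{4}\prod_{j=1}^k\frac{3j+4}{3j+3}$. Now use $\left(\frac{3j+4}{3j+3}\right)^3\leq\frac{3j+5}{3j+2}$ and $(15/4)^3<55$.

(3) The numbers $6\cdot7$, $6\cdot7\cdot11$ and $6\cdot7\cdot11\cdot13$ exceed $17$, $17^2$ and $17^3$ respectively, and $p_j\geq17$ for $j\geq4$.
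\end{proof}

\begin{cor}\label{criterion}
Suppose that $6$ or $10$ divides $|G|$, that $m(G)\geq2^L$ with $L\geq 0$, and that $\rad|G|\leq2^\lambda$. Then
\[
2\log_2(\J(G)-1)<\sqrt{4\lambda+22}-\left(L+\tfrac12\right).
\]
In particular, $\J(G)<2$ if $L^2+L-4\lambda\geq22$.
\end{cor}

\begin{proof}
By Lemma \ref{tail}(3), $k=k(G)\leq\lambda/4.05$. Since $(\log_25)^2<5.4$ and $\log_2(16/25)<-1/2$, we get $\log_2B(k)<\sqrt{4\lambda+22}-1/2$. Apply Lemma \ref{tail}(1) with $x=m(G)$.
\end{proof}

For some small groups we evaluate the sum over divisors. Write $\sigma(N)$ for the sum of the divisors of $N$, so that $\sigma(N)/N=\sum_{d\mid N}1/d$. Let $D(G)$ be the reciprocal sum of the divisors of $|G|$ smaller than both $m(G)$ and $25$. None of these is the index of a proper subgroup, so
\begin{equation}\label{direct}
\J(G)-1\leq\sigma(|G|)/|G|-D(G).
\end{equation}

\begin{table}[ht]
\caption{Groups settled by \eqref{direct}}\label{TableSmall}
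\begin{tabular}{|c|c|c|c|c|}\hline
$G$ & $|G|$ & $m(G)$ & $\sigma(|G|)/|G|\leq$ & $D(G)\geq$\\ \hline
$\PSL(2,7)$ & $2^3\cdot3\cdot7$ & 7 & 2.86 & 2.25\\
$\PSL(2,8)$ & $2^3\cdot3^2\cdot7$ & 9 & 3.10 & 2.51\\
$\PSL(2,16)$ & $2^4\cdot3\cdot5\cdot17$ & 17 & 3.29 & 2.88\\
$\PSL(2,25)$ & $2^3\cdot3\cdot5^2\cdot13$ & 26 & 3.34 & 2.99\\
$\PSL(3,3)$ & $2^4\cdot3^3\cdot13$ & 13 & 3.10 & 2.56\\
$\PSL(3,4)$ & $2^6\cdot3^2\cdot5\cdot7$ & 21 & 3.94 & 3.31\\
$\PSL(3,5)$ & $2^5\cdot3\cdot5^3\cdot31$ & 31 & 3.39 & 2.97\\
$\PSL(5,2)$ & $2^{10}\cdot3^2\cdot5\cdot7\cdot31$ & 31 & 4.09 & 3.40\\ \hline
$\PSU(3,3)$ & $2^5\cdot3^3\cdot7$ & 28 & 3.34 & 2.99\\
$\PSp(6,2)$ & $2^9\cdot3^4\cdot5\cdot7$ & 28 & 4.10 & 3.40\\
$\Sz(8)$ & $2^6\cdot5\cdot7\cdot13$ & 65 & 2.94 & 2.57\\ \hline
$\mathrm{M}_{11}$ & $2^4\cdot3^2\cdot5\cdot11$ & 11 & 3.67 & 2.78\\
$\mathrm{M}_{12}$ & $2^6\cdot3^3\cdot5\cdot11$ & 12 & 3.85 & 2.87\\
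$\mathrm{M}_{22}$ & $2^7\cdot3^2\cdot5\cdot7\cdot11$ & 22 & 4.31 & 3.45\\
$\mathrm{M}_{23}$ & $2^7\cdot3^2\cdot5\cdot7\cdot11\cdot23$ & 23 & 4.493 & 3.502\\
Higman-Sims & $2^9\cdot3^2\cdot5^3\cdot7\cdot11$ & 100 & 4.50 & 3.54\\ \hline
\end{tabular}
\end{table}

Every group in Table \ref{TableSmall} has $\J(G)<2$ by \eqref{direct}, and every group in Table \ref{TableK} has $\J(G)<2$ by Lemma \ref{tail}(1). The tables include the groups of Lie type that will be left over in Section 4. For $n\geq4$, the symbol $X_n(q)$ stands for any of $\PSp(2n,q)$, $\OO(2n+1,q)$ and $\OO^\pm(2n,q)$.

\begin{table}[ht]
\caption{Groups with $m(G)>B(k(G))$}\label{TableK}
\small
\begin{tabular}{|c|c|c|l|l|}\hline
$k\leq$ & $B(k)\leq$ & $m(G)\geq$ & Sporadic & Lie type\\ \hline
0 & 16 & 27 & & $\PSU(4,2)\cong\PSp(4,3)$\\ \hline
1 & 46 & 50 & $\mathrm{J}_2$, Tits & $\PSU(3,4)$, $\PSU(3,5)$, $\PSU(4,3)$,\\
 & & & & $\PSU(5,2)$, $\PSp(4,4)$, $\PSp(4,5)$\\ \hline
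2 & 104 & 119 & McL & $\PSU(4,4)$, $\PSU(6,2)$, $\PSp(6,3)$,\\
 & & & & $\OO(7,3)$, $\mathrm{G}_2(3)$, $\mathrm{G}_2(4)$, $X_4(2)$\\ \hline
3 & 213 & 266 & $\mathrm{J}_1$, $\mathrm{Co}_3$, Suz & $X_4(3)$\\ \hline
4 & 400 & 495 & & $X_5(2)$\\ \hline
7 & 2000 & 2015 & $\mathrm{J}_3$, $\mathrm{J}_4$, He, Ru, O'N, & $X_6(2)$, $X_7(2)$\\
 & & & $\mathrm{Co}_1$, $\mathrm{Co}_2$, HN, Ly, & \\
 & & & Th, $\mathrm{Fi}_{22}$, $\mathrm{Fi}_{23}$, $\mathrm{Fi}_{24}'$ & \\ \hline
12 & 17000 & 32639 & B, M & $X_8(2)$, $X_9(2)$\\ \hline
\end{tabular}
\end{table}

\begin{prop}\label{Sporadic}
The sporadic simple groups and the Tits group satisfy $\J(G)<2$.
\end{prop}

\begin{proof}
Only $\mathrm{M}_{24}$ is missing from the two tables. A proper subgroup of $\mathrm{M}_{24}$ lies in a conjugate of $\mathrm{M}_{23}$ or has index at least $276$ \cite{ATLAS}. As $k(\mathrm{M}_{24})=3$, Lemmas \ref{basics}(2) and \ref{tail}(1) give $\J(\mathrm{M}_{24})-1<2/24+\sqrt{213/276}<1$.
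\end{proof}

\section{Symmetric and alternating groups}

We follow \cite{GM} in using induction through the point stabilizer and in separating intransitive, imprimitive and primitive subgroups. For the last kind we use Jordan's theorem \cite[Theorem 3.3E]{DM}: a primitive subgroup of $S_n$ that contains a $p$-cycle, for a prime $p\leq n-3$, contains $A_n$.

Let $f(G)$ be the part of $\J(G)$ coming from indices greater than $2$. For $n\geq5$ we have $\J(A_n)=1+f(A_n)$ and $\J(S_n)=3/2+f(S_n)$.

\begin{prop}\label{Alternating}
Let $G$ be $A_n$ or $S_n$, with $n\geq5$. Then $f(G)<1$, and $f(G)\to0$ as $n\to\infty$.
\end{prop}

\begin{proof}
Let $H\leq G$ have index $d>2$. Then $G$ acts faithfully on the cosets of $H$, so $d\geq n$. There are three possibilities.
\begin{itemize}
\item $H$ is intransitive. Then $\binom nj$ divides $d$, where $j\leq n/2$ is the length of a shortest orbit.
\item $H$ is transitive and imprimitive, with $b\geq 2$ blocks of size $a\geq 2$. Then $d$ is a multiple of the number $P(a,b)=n!/(a!^b\,b!)$ of partitions of this shape, since $G$ permutes them transitively.
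\item $H$ is primitive. Then $d$ is a multiple of the product $Q_n$ of the odd primes $p\leq n-3$. Otherwise $H$ would contain a Sylow $p$-subgroup of $G$ for such a prime, hence a $p$-cycle, hence $A_n$.
\end{itemize}

The divisors $d\geq5$ of $120$ have reciprocal sum $11/12$, which settles $n=5$. For $n=6$ the list excludes $d=8$, and the other divisors $d\geq6$ of $720$ have reciprocal sum $19/20$.

Let $n\geq7$. By induction and Lemma \ref{basics}(2), the subgroups with a fixed point contribute less than $5/(2n)$ to $f(G)$. To the other subgroups we apply Lemma \ref{basics}(3).

For $n=7,8,9$, their indices are multiples of a member of
\[
\{15,21,35\},\qquad\{15,28,35\},\qquad\{15,36,84,126,280\}
\]
respectively. For $n=7$ this uses the fact that a transitive group of degree $7$ not containing $A_7$ has order dividing $168$ \cite[Table 2.1]{DM}. Each set has reciprocal sum at most $1/7$, and $\rho(G)=35/8$. So $f(G)<5/14+5/8<1$.

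Now let $n\geq10$ and write $\rho_n=\prod_{p\leq n}p/(p-1)=\rho(G)$. The sequence $\rho_n/n$ is non-increasing and $\rho_9=35/8$. Hence $\rho_n<n/2$ and $\rho_n\leq\frac{10}{7}\rho_{n-3}$. If $b\geq3$, then $P(a,b-1)\geq\binom{n-a-1}{a-1}\geq n-a-1\geq b$, so
\[
P(a,b)=\binom na\frac{P(a,b-1)}{b}\geq\binom na.
\]
If $b=2$, then $P(a,2)=\frac12\binom{n}{n/2}$, and this divisor also accounts for the intransitive case $j=n/2$. Thus the divisors needed for the non-primitive subgroups without fixed points have reciprocal sum at most
\[
2\sum_{2\leq j\leq n/2}\binom nj^{-1}\leq 2\binom n2^{-1}+(n-4)\binom n3^{-1}=\frac{10n-32}{n(n-1)(n-2)}<\frac{10}{n^2}.
\]
Altogether,
\[
f(G)<\frac{5}{2n}+\frac{10\rho_n}{n^2}+\frac{\rho_n}{Q_n}\leq\frac{15}{2n}+\frac{20}{7}\prod_{3\leq p\leq n-3}\frac1{p-1}.
\]
The right-hand side is at most $3/4+5/84<1$ and tends to $0$.
\end{proof}

\section{Groups of Lie type}

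In this section $q$ is a power of the prime $p$. We begin with the linear groups, where transvections take over the role of $p$-cycles. The proof of the next lemma is in the spirit of McLaughlin's work on groups generated by transvections \cite{McL1,McL2}, but it uses no classification of those groups.

\begin{lemma}\label{transvections}
Let $G=\PSL(n,q)$ be simple and let $H$ be a proper irreducible subgroup. Then the $p$-part of $[G:H]$ is at least $q^{(n-1)/2}$.
\end{lemma}

\begin{proof}
Let $n=2$. By Dickson's theorem \cite[II.8.27]{Huppert}, if $p$ divides $|H|$, then $H$ is dihedral of twice odd order with $p=2$, or $A_5$ with $p=3$, or $\PSL(2,q_0)$ or $\PGL(2,q_0)$ over a proper subfield. In each case the $p$-part of $|H|$ is at most $\sqrt q$, as required.

Let $n\geq3$ and $V=\mathbb{F}_q^n$, and replace $H$ by its preimage in $\SL(V)$. For $0\neq v\in V$, let $v^\perp\leq V^*$ be the annihilator of $v$. The maps $t_{v,\varphi}\colon x\mapsto x+\varphi(x)v$ with $\varphi\in v^\perp$ form a group $U_v$ of order $q^{n-1}$. Consider the additive groups
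\[
W_v=\{\varphi\in v^\perp\mid t_{v,\varphi}\in H\},
\]
and let $s$ be the largest of their orders. Each orbit of $U_v$ on $\SL(V)/H$ has length $q^{n-1}/|W_u|$ for some $u$, so the power $q^{n-1}/s$ of $p$ divides the index of $H$. We assume $s>q^{(n-1)/2}$ and derive the contradiction $H=\SL(V)$.

The set $\Omega=\{v\mid |W_v|=s\}$ is $H$-invariant, so it spans $V$. If $\varphi\in W_v\cap w^\perp$ and $\psi\in W_w$, then $t_{w,\psi}t_{v,\varphi}t_{w,\psi}^{-1}=t_{v,\varphi}t_{w,\psi(v)\varphi}$. Writing $W_w(v)=\{\psi(v)\mid\psi\in W_w\}$, we obtain
\begin{equation}\label{comm}
\alpha\,(W_v\cap w^\perp)\subseteq W_w\cap v^\perp\qquad\text{for all }\alpha\in W_w(v).
\end{equation}
Call $v,w\in\Omega$ \emph{adjacent} if $W_w(v)\neq0$. In that case \eqref{comm} gives $|W_v\cap w^\perp|\leq|W_w\cap v^\perp|<s$, so adjacency is symmetric.

\emph{Step 1: $W_v$ is an $\mathbb{F}_q$-subspace for $v\in\Omega$.} Extend $v$ to a basis inside $\Omega$. An element of $W_v$ is determined by its values on the other $n-1$ basis vectors, so $|W_v(w)|>\sqrt q$ for some $w\in\Omega$. Put $K=W_v\cap w^\perp$, which is nonzero as $s>q$. Applying \eqref{comm} twice gives $\beta\alpha K\subseteq K$ for all $\alpha\in W_w(v)$ and $\beta\in W_v(w)$. So the subfield $\{\gamma\in\mathbb{F}_q\mid\gamma K\subseteq K\}$ has more than $\sqrt q$ elements, and $K$ is a subspace. Choose $z\in\Omega$ with $K(z)\neq0$. Then $W_v(z)=K(z)=\mathbb{F}_q$, so $W_v\cap z^\perp$ is a subspace by the same argument. Hence so is $W_v=K+(W_v\cap z^\perp)$.

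By \eqref{comm}, it follows that for adjacent $v,w$ the space $W_v\cap W_w=W_v\cap w^\perp$ is a nonzero hyperplane of both $W_v$ and $W_w$.

\emph{Step 2: $W_v+W_w$ is the same space for all adjacent pairs $v,w$.} Put $K=W_v\cap W_w$ and take any $z\in\Omega$ with $K(z)\neq0$. Then $z$ is adjacent to $v$ and $w$, so $W_v\cap z^\perp$ and $W_w\cap z^\perp$ are hyperplanes of $W_z$. They are distinct, because adding $K$ to them gives $W_v$ and $W_w$. So they span $W_z$, and comparing dimensions gives
\[
W_v+W_z=W_v+W_w.
\]
Let $w'$ be another neighbour of $v$. If $K(w')\neq0$, we may take $z=w'$. If $K(w')=0$, then $W_v\cap W_{w'}=K$, and the same $z$ serves for $w$ and $w'$. Either way $W_v+W_{w'}=W_v+W_w$.

It remains to see that the adjacency graph is connected. If $u,v\in\Omega$ are not adjacent, then $W_u$ and $W_v$ both lie in $v^\perp$, and they intersect non-trivially as $s^2>q^{n-1}$. Any vector of $\Omega$ not annihilated by $W_u\cap W_v$ is a common neighbour.

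The space in Step 2 is $H$-invariant, so by irreducibility it is $V^*$. Thus $\dim W_v=n-1$, that is, $U_v\leq H$, for all $v\in\Omega$. With respect to a basis inside $\Omega$, the group $H$ contains all elementary matrices, so $H=\SL(V)$.
\end{proof}

\begin{prop}\label{Linear}
The simple groups $G=\PSL(n,q)$ satisfy $\J(G)<2$, and $\J(G)\to1$ as $|G|\to\infty$.
\end{prop}

\begin{proof}
Put $x=q^{n-1}$ and let $c$ be the least power of $p$ with $c\geq\sqrt x$. The index of a reducible subgroup is a multiple of a Gaussian binomial coefficient $\binom nj_q\geq q^{j(n-j)}(1+1/q)$ with $1\leq j\leq n/2$. There are at most $q^{n-4}$ values $j\geq2$, each with $j(n-j)\geq2n-4$. So these coefficients have reciprocal sum at most $(q^{1-n}+q^{-n})/(1+1/q)=1/x$. By Lemmas \ref{basics}(3) and \ref{transvections},
\begin{equation}\label{linearbound}
\J(G)-1<\rho(G)\left(\frac1x+\frac1c\right).
\end{equation}

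Suppose $x\geq81$ and put $L=\log_2x$. Then $|G|<x^{n+1}\leq2^{L(L+2)}$, so $k(G)<L(L+2)/4$ by Lemma \ref{tail}(3). Lemma \ref{tail}(2) now gives
\[
\J(G)-1<\left(55+\tfrac{33}{4}L(L+2)\right)^{1/3}\left(2^{-L}+2^{-L/2}\right).
\]
This bound tends to $0$. It is decreasing, since the logarithmic derivatives of the two factors are below $2/(3L)$ and $-1/3$. At $x=81$ it is less than $8\cdot\frac{10}{81}<1$.

If $x<81$, then $G$ is $\PSL(2,q)$ with $q\leq79$, $\PSL(3,q)$ with $q\leq8$, $\PSL(4,q)$ with $q\leq4$, or $\PSL(n,2)$ with $n\leq7$. Each order has at most six prime divisors; for $n=2$ this is because $79^3<2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17$. So $\rho(G)\leq1001/192<21/4$, and \eqref{linearbound} suffices if $c\geq11$, or if $c\geq7$ and $x\geq21$. This leaves $x\in\{4,5,7,8,9,16,25\}$. Then $G$ is isomorphic to $A_5$, $A_6$ or $A_8$, covered by Proposition \ref{Alternating}, or to one of the first eight groups in Table \ref{TableSmall}.
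\end{proof}

For the other families, the order and the minimal degree are enough.

\begin{prop}\label{Lie}
The simple groups $G$ of Lie type other than the groups $\PSL(n,q)$ satisfy $\J(G)<2$, and $\J(G)\to1$ as $|G|\to\infty$.
\end{prop}

\begin{proof}
The groups $\PSp(4,2)'\cong A_6$, $\mathrm{G}_2(2)'\cong\PSU(3,3)$, ${}^2\mathrm{G}_2(3)'\cong\PSL(2,8)$ and the Tits group have been treated already. Every other group lies in one of the families of Table \ref{TableLie}, and those outside the range in its last column are listed in Tables \ref{TableSmall} and \ref{TableK}. So let $G$ be within that range.

\begin{table}[ht]
\caption{Bounds $m(G)\geq q^a$ and $\rad|G|\leq R\leq q^b$}\label{TableLie}
\small
\begin{tabular}{|c|c|c|c|c|}\hline
$G$ & $R$ & $a$ & $b$ & Range\\ \hline
$\PSU(3,q)$, ${}^2\mathrm{G}_2(q)$ & $q(q-1)(q^3+1)$ & 3 & 5 & $q\geq7$\\ \hline
$\PSU(4,q)$ & $u_4$ & 4 & 7 & $q\geq5$\\ \hline
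$\PSU(n,q)$, $n\geq5$ & $u_n$ & $2n-3$ & $n(n+1)/2-3$ & $q\geq3$ or $n\geq7$\\ \hline
$\PSp(4,q)$ & $q(q^4-1)$ & 3 & 5 & $q\geq7$\\ \hline
$\PSp(6,q)$, $\OO(7,q)$ & $s_3$ & 5 & 10 & $q\geq4$\\ \hline
$X_n(q)$, $n\geq4$ & $s_n$ & $2n-2$ & $n^2-h^2+2$ & $q\geq4$, or $n\geq10$,\\
 & & & & or $q=3$, $n\geq5$\\ \hline
$\Sz(q)$ & $q(q-1)(q^2+1)$ & 2 & 4 & $q\geq32$\\ \hline
$\mathrm{G}_2(q)$ & $q(q^6-1)$ & 5 & 7 & $q\geq5$\\ \hline
${}^3\mathrm{D}_4(q)$, ${}^2\mathrm{F}_4(q)$ & $q|G|_{p'}$ & 9 & 17 & all $q$\\ \hline
$\mathrm{F}_4(q)$, $\mathrm{E}_6(q)$, ${}^2\mathrm{E}_6(q)$ & $q|G|_{p'}$ & 15 & 43 & all $q$\\ \hline
$\mathrm{E}_7(q)$, $\mathrm{E}_8(q)$ & $q|G|_{p'}$ & 27 & 129 & all $q$\\ \hline
\end{tabular}
\end{table}

In the table, $|G|_{p'}$ is the part of $|G|$ coprime to $p$, $h=\lfloor n/2\rfloor$, and
\[
u_n=q(q^2-q+1)\prod_{i=4}^n\left(q^i-(-1)^i\right),\qquad
s_n=q(q^{2n}-1)\prod_{h<i<n}\frac{q^{2i}-1}{q^2-1}.
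\]
The order formulas show that $6$ or $10$ divides $|G|$ and that every prime divisor of $|G|$ divides $R$. For $u_n$, note that $q^2-1$ divides $q^4-1$. For $s_n$, note that every $i\leq h$ has a multiple in $\{h+1,\ldots,n\}$. The bounds $R\leq q^b$ follow from $(q^i-1)(q^j+1)<q^{i+j}$ for $i\leq j$, from $(q^{2i}-1)/(q^2-1)<q^{2i-1}$, and for ${}^3\mathrm{D}_4(q)$ from $(q^2-1)(q^8+q^4+1)<q^{10}$.

Put $\ell=\log_2q$. By Corollary \ref{criterion} with $L=a\ell$ and $\lambda=b\ell$, we have $\J(G)<2$ provided that
\begin{equation}\label{condition}
\ell\,(a^2\ell+a-4b)\geq22.
\end{equation}
Once \eqref{condition} holds for some $q$, it holds for all larger $q$. So in each row with constant $a$ and $b$ it is verified by substituting the least $q$ in the range. The two other rows are as follows.
\begin{itemize}
\item For $\PSU(n,q)$ we have $a^2+a-4b=2(n-3)^2$, which gives \eqref{condition} when $n\geq7$. When $q\geq3$, already $a^2(\ell-1)>22$.
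\item For $X_n(q)$ we have $a^2+a-4b=4h^2-6n-6$. This is at least $28$ for $n\geq10$, and at least $-20$ for all $n\geq4$. If $q\geq4$, or if $q=3$ and $n\geq5$, then $a^2(\ell-1)\geq36$, so the left-hand side of \eqref{condition} is at least $16\ell>22$.
\end{itemize}

Finally, $4b/a^2$ is bounded throughout the table, and in these two rows it tends to $1/2$ and $3/4$ as $n\to\infty$. Hence $4\lambda\leq0.8L^2$ for all but finitely many $G$. As $|G|\to\infty$ we have $L\to\infty$, and Corollary \ref{criterion} gives $\J(G)\to1$.
\end{proof}

\section{Proof of the main theorems}

All subgroups occurring in a partition of a group into finitely many cosets have finite index \cite{KZ}. So a group without proper subgroups of finite index is HS.

\begin{proof}[Proof of Theorem \ref{th:Symmetric}]
The symmetric group on an infinite set has no proper subgroup of finite index, by the Schreier-Ulam-Baer description of its normal subgroups \cite{Baer}. Suppose that $S_n$ has a partition into at least two cosets with distinct indices.

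We first exclude the index $2$, as in \cite[Lemma 2.3]{GS}. If it occurs, the remaining cosets partition a coset of $A_n$. There are at least two of them, since the index $2$ is not repeated. After a translation they show that $A_n$ is not HS. But $\J(A_n)<2$: this is Proposition \ref{Alternating} for $n\geq5$, it is clear for $n\leq 3$, and $\J(A_4)=11/6$.

So all indices exceed $2$, and $f(S_n)\geq1$ by Lemma \ref{basics}(1). Proposition \ref{Alternating} rules out $n\geq5$, and $f(S_n)\leq1/2$ for $n\leq3$. For $n=4$, the divisors $3,4,6,8,12,24$ have reciprocal sum exactly $1$, so all of them occur. However, subgroups $H$ and $K$ of indices $3$ and $4$ satisfy $HK=S_4$, so every coset $Hx$ meets every coset $Ky$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Simple}]
An infinite simple group has no proper subgroup of finite index, since it would act faithfully on the cosets. A group of prime order $p$ has $\J(G)=1+1/p$. By the Classification, every other finite simple group has $\J(G)<2$ by Proposition \ref{Sporadic}, \ref{Alternating}, \ref{Linear} or \ref{Lie}. Now apply Lemma \ref{basics}(1).
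\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Asymptotic}]
The finitely many groups of Proposition \ref{Sporadic} do not affect the limit. For groups of prime order it is clear, and for the remaining groups it is part of Propositions \ref{Alternating}, \ref{Linear} and \ref{Lie}.
\end{proof}

\begin{rem}
The estimates above are only as sharp as the three theorems require. Garonzi and Margolis also obtain the auxiliary bounds $\J(S_n)<2$ for $n\geq7$ and $\J(A_n)<4/3$ for $n\geq9$. Our argument does not need these, and it gives them only for large $n$. We do not know how to prove Theorem \ref{th:Simple} without the Classification.
\end{rem}

\end{document}
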